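\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\ssm}{s_{\mathrm{SM}}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Richardson Cells and Demazure Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumar conjectured that the Chern-Schwartz-MacPherson class of a Richardson
cell is a nonnegative combination of Schubert classes. For $SL_n$ we prove the
nonnegativity of every coefficient indexed by a Schubert polynomial in three
variables. This settles the conjecture after projection to flags of subspaces
of dimension at most three, and in particular for all positroid varieties of
rank or corank at most three. We also treat a family of Schur polynomials in
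any number of variables that properly contains the hooks, and the Chern classes
of the quotient bundle on isotropic Grassmannians. The method is to commute
Demazure operators past the Demazure-Lusztig operators that compute Iwahori
Whittaker functions, in such a way that no subtraction occurs. The conjecture
in its full generality remains open.
\end{abstract}

\medbreak\noindent
The Hecke algebra recursions that govern Whittaker functions on a $p$-adic
group also govern characteristic classes on the flag variety of the dual group.
Let $G$ be a simply connected complex semisimple group with Weyl group $W$, and
let $X=G/B$. For $w\in W$ let $Y_w=BwB/B$ be the Schubert cell, $X_w$ its
closure, and $Y^w=B^-wB/B$ the opposite cell. Brubaker, Bump and
Licata~\cite{BBL} found that the standard Iwahori Whittaker functions arise from
a monomial by repeated application of the operators $\mathfrak{D}_i-1$, where
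$\mathfrak{D}_i$ is a Demazure operator followed by multiplication by
$1-q^{-1}\boldsymbol{z}^{-\alpha_i}$. They matched each $\mathfrak{D}_i$ with one
of the $\mathbb{P}^1$-fibrations in a Bott-Samelson tower, and the resulting
Whittaker function with the cell $Y_w$. Mihalcea and Su~\cite{MS} later explained
this by means of the motivic Chern class of $Y_w$.

The leading term of that class is the Chern-Schwartz-MacPherson (CSM) class
$\bY_w=\csm(Y_w)\in H^*(X)$; see~\cite{AMSS2}. Aluffi and Mihalcea~\cite{AM}
proved that it obeys the corresponding degenerate recursion
\begin{equation}
\label{recursion}
\bY_{ws_i}=\cT_i\bY_w,\qquad \cT_i=(1+\alpha_i)\partial_i-1,
\end{equation}
where $\partial_i$ is now the Demazure operator in cohomology. The classes
$\bY_w$ are nonnegative combinations of Schubert classes. This is due to
Huh~\cite{Huh} for Grassmannians, and to Aluffi, Mihalcea, Sch\"urmann and
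Su~\cite{AMSS1} in general.

We are concerned here with the Richardson cells $R_{v,w}=Y_w\cap Y^v$. Write
\[ \csm(R_{v,w})=\sum_{u\in W}a^u_{v,w}\,[X_u]. \]
Kumar~\cite[Conjecture~B]{Kumar} conjectured that
\begin{equation}
\label{kumar}
a^u_{v,w}\geqslant 0\qquad\text{for all $u,v,w\in W$,}
\end{equation}
and he records that Xiong was led to a similar conjecture. When
$\ell(u)+\ell(v)=\ell(w)$ these numbers are the structure constants of Schubert
calculus. Summing (\ref{kumar}) over $v$ gives back the positivity of $\bY_w$.
The conjecture also implies a sign rule for Euler characteristics of triple
intersections of Schubert cells, which has since been proved by other means by
Sch\"urmann, Simpson and Wang~\cite{SSW}.

Kumar reports computer verifications for $SL_5$ and for the groups of rank
two. The closest work valid in unbounded rank is that of Fan, Guo and
Xiong~\cite{FGX}. Let $\sigma_u\in H^{2\ell(u)}(X)$ be the basis dual to the
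$[X_u]$. They interpret $a^u_{v,w}$ as a matrix coefficient of multiplication by
$\sigma_u$ in the CSM basis. For $SL_n$ they give positive rules when $\sigma_u$
is a Schur polynomial of hook shape, which includes the Pieri case; compare
Liu~\cite{Liu}. They also show that (\ref{kumar}) holds for a given $u$ if
$\sigma_u$ has a nonnegative expression in the algebra of Fomin and
Kirillov~\cite{FK}. Such expressions were found by Postnikov~\cite{Postnikov} in
the Pieri case, and by M\'esz\'aros, Panova and Postnikov~\cite{MPP} for hooks,
hooks with one added box, and a few other shapes. One may take products of all
these classes, and this disposes of Schubert polynomials in two variables. It
does not reach, for example, $s_{(m,m)}(x_1,x_2,x_3)$ for general $m$ and $n$.

We do not prove (\ref{kumar}) in general. Our main result settles the case of
three variables completely, with no restriction on $n$, $v$ or $w$.

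\begin{theorem}
\label{thmthree}
Let $G=SL_n$. Suppose that the descents of $u\in S_n$ all lie in $\{1,2,3\}$, or
all lie in $\{n-3,n-2,n-1\}$. Then $a^u_{v,w}\geqslant0$ for all $v,w\in S_n$.
\end{theorem}

To state the geometric consequence, let $\pi:X\to G/P$ be the projection to a
partial flag variety. If $w$ is shortest in $wW_P$ and $v\leqslant w$, then
$\Pi_{v,w}=\pi(R_{v,w})$ is an \emph{open projected Richardson variety}. In a
Grassmannian these are the open positroid varieties; see Knutson, Lam and
Speyer~\cite{KLS1,KLS2}. Their CSM and motivic Chern classes have been related to
those of affine Schubert cells in~\cite{FGSX} and~\cite{SXZ}.

\begin{theorem}
\label{thmpositroid}
Let $G/P$ be a variety of flags in $\mathbb{C}^n$ whose members all have
dimension at most three, or all have codimension at most three. Then every
$\csm(\Pi_{v,w})$ is a nonnegative combination of Schubert classes. In
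particular this holds for all positroid varieties, open or closed, in
$\mathrm{Gr}(3,n)$ and $\mathrm{Gr}(n-3,n)$.
\end{theorem}

The same argument gives new cases on every Grassmannian. The condition in the
next theorem holds for all hooks, and for all shapes when $k=3$. It places no
restriction on the first and last parts of $\lambda$.

\begin{theorem}
\label{thmschur}
Let $G=SL_n$ and $3\leqslant k<n$. Suppose that
$\sigma_u=s_\lambda(x_1,\ldots,x_k)$, where $\lambda_2\leqslant\lambda_{k-1}+1$.
Then $a^u_{v,w}\geqslant0$ for all $v,w\in S_n$.
\end{theorem}

For arbitrary $G$, let $\cC$ be the cone of nonnegative rational combinations of
the $\bY_w$. Call a class $f\in H^*(X,\mathbb{Q})$ \emph{positive} if
$f\cC\subseteq\cC$. By Proposition~\ref{reform} below, (\ref{kumar}) says that
every $\sigma_u$ is positive in this sense.

\begin{theorem}
\label{thmalltypes}
(i) Let $G$ be of type $B$, $C$ or $D$, and let $S\subset V$ be the tautological
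subbundle on a Grassmannian of isotropic subspaces of the standard
representation $V$. Then the pullbacks to $X$ of the Chern classes $c_r(V/S)$
are positive.

(ii) Let $G$ be arbitrary, let $z$ lie in a standard parabolic subgroup of $W$ of
type $A_2$, and let $\lambda_1,\ldots,\lambda_m$ be dominant weights. Then
$\partial_z(\lambda_1\cdots\lambda_m)$ is positive.
\end{theorem}

The classes in (i) are positive multiples of the special Schubert classes,
except for one degree in type $D$, where the class is the sum of two of
them~\cite{BKT}. So (i) proves (\ref{kumar}) for the special classes in all other
degrees. We will see in Section~\ref{complements} that (ii), if it were known for
all $z\in W$, would be equivalent to the whole conjecture.

The idea that we take from~\cite{BBL} is to calculate with Demazure operators and
Demazure-Lusztig operators in one ring, reading a mixed product as a partial
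Bott-Samelson variety. A Schubert polynomial is a product of Demazure operators
applied to a monomial. We leave these operators unevaluated, next to the
$\cT_i$, and remove the monomial one factor at a time. Geometrically, we work on a
projective bundle over a Bott-Samelson variety. The Chevalley formula produces
negative terms along the way, and two devices eliminate them. The first is that a
class invariant under $s_i$ commutes with $\cT_i$, so that one may sort $w$
before each step. This is a form of Knutson's descent cycling~\cite{Knutson}, and
its use in Section~\ref{lines} resembles the transition recursion of Lascoux and
Sch\"utzenberger~\cite{LS}. The second is to multiply by
$\prod_{i<k}(1+tx_i)$ by \emph{dividing} a symmetric polynomial by $1+tx_k$. This
leads to the identity in Proposition~\ref{chainformula}, on which
Theorems~\ref{thmthree}--\ref{thmschur} rest. All the proofs are
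subtraction-free algorithms for the coefficients in question.

\section{Preliminaries}
\label{prelim}

Let $A=H^*(X,\mathbb{Q})$, identified with homology by Poincar\'e duality. We
regard weights as elements of $H^2(X)$, so that the fundamental weight $\varpi_i$
is $\sigma_{s_i}$. The Weyl group acts on $A$ by ring automorphisms extending its
action on weights. The Demazure operators satisfy the braid relations and
$\partial_i^2=0$, so $\partial_z$ is defined for $z\in W$. We have~\cite{BGG}
\[ s_i=1-\alpha_i\partial_i,\qquad \partial_is_i=-\partial_i,\qquad
   \partial_i(fg)=(\partial_if)g+(s_if)\partial_ig, \]
and $\partial_i\lambda=\langle\lambda,\alpha_i^\vee\rangle$ for a weight
$\lambda$. In particular $f$ is invariant under $s_i$ if and only if
$\partial_if=0$. Moreover $\partial_i\sigma_u$ is $\sigma_{us_i}$ if $us_i<u$, and
is zero otherwise.

The classes $\bY_w$ form a basis of $A$, and $\bY_1$ is the class of a point. The
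operator in (\ref{recursion}) is $\cT_i=\partial_i-s_i$. The theorem of~\cite{AM}
is that $\cT_i^2=1$ and that (\ref{recursion}) holds for all $w$ and $i$. For
$z\in W$ let $\cT_z$ be the linear operator on $A$ with
\[ \cT_z\bY_w=\bY_{wz}. \]
Thus $\cT_{s_i}=\cT_i$ and $\cT_{zz'}=\cT_{z'}\cT_z$. Every $\cT_z$ preserves
$\cC$. Sums and products of positive classes are positive. A polynomial with
coefficients in $A$ will be called positive if all its coefficients are.

The following reformulation is the one used in~\cite{FGX}.

\begin{proposition}
\label{reform}
We have $\sigma_u\bY_w=\sum_v a^u_{v,w}\bY_v$. Thus $\sigma_u$ is positive if and
only if $a^u_{v,w}\geqslant0$ for all $v$ and $w$.
\end{proposition}

\begin{proof}
Let $\ssm(Y^v)=\csm(Y^v)/c(TX)$. The stratifications by Schubert cells and by
opposite cells are transverse. By Sch\"urmann~\cite[Theorem~1.2]{Schurmann} this
gives $\csm(R_{v,w})=\bY_w\cdot\ssm(Y^v)$. Therefore
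\[ a^u_{v,w}=\int_X\sigma_u\bY_w\cdot\ssm(Y^v),\qquad
   \chi(R_{v,w})=\int_X\bY_w\cdot\ssm(Y^v). \]
The maximal torus has one fixed point in $R_{v,w}$ if $v=w$ and none otherwise,
so $\chi(R_{v,w})=\delta_{v,w}$. Hence the $\ssm(Y^v)$ are the basis dual to the
$\bY_w$, and the statement follows.
\end{proof}

The Leibniz rule gives, for $f,\xi\in A$,
\begin{equation}
\label{commute}
f\cdot\cT_i\xi=\cT_i\bigl((s_if)\,\xi\bigr)+(\partial_if)\,\xi .
\end{equation}
This is the defining relation of Lusztig's graded Hecke algebra~\cite{Lusztig}.
It implies a Chevalley formula, which for the classes $\bY_w$ is due to
Su~\cite{Su} and to~\cite{AMSS1}. We need it as an identity of operators.

\begin{lemma}
\label{chevalley}
Let $\lambda$ be a weight, $w\in W$ and $\xi\in A$. Then
\[ \lambda\cdot\cT_w\xi=\cT_w\bigl((w\lambda)\,\xi\bigr)
   +\sum_{\beta>0,\ w\beta<0}\langle\lambda,\beta^\vee\rangle\,\cT_{ws_\beta}\xi . \]
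In particular
$\lambda\bY_w=\sum_{\beta>0,\,w\beta<0}\langle\lambda,\beta^\vee\rangle\bY_{ws_\beta}$,
and dominant weights are positive.
\end{lemma}

\begin{proof}
We argue by induction on $\ell(w)$. Write $w=w's_i$ with $w'<w$. By
(\ref{commute}),
\[ \lambda\cdot\cT_w\xi=\cT_i\bigl((s_i\lambda)\cdot\cT_{w'}\xi\bigr)
   +\langle\lambda,\alpha_i^\vee\rangle\cT_{w'}\xi . \]
The positive roots made negative by $w$ are $\alpha_i$ and the roots
$\beta=s_i\beta'$ with $\beta'>0$ and $w'\beta'<0$. For the latter,
$\cT_i\cT_{w's_{\beta'}}=\cT_{ws_\beta}$. So the formula for $w$ follows from the
formula for $w'$. For the last assertion take $\xi=\bY_1$, which is annihilated
by $H^2(X)$.
\end{proof}

\begin{lemma}
\label{sorting}
Suppose that $f$ is invariant under a standard parabolic subgroup $W_J$. Then
multiplication by $f$ commutes with $\cT_z$ for $z\in W_J$. If $f\bY_y\in\cC$ for
every $y$ that is shortest in $yW_J$, then $f$ is positive.
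\end{lemma}

\begin{proof}
The first assertion follows from (\ref{commute}). For the second, write $w=yz$
with $y$ shortest in its coset and $z\in W_J$. Then
$f\bY_w=\cT_z(f\bY_y)\in\cC$.
\end{proof}

\section{Bundles of lines}
\label{lines}

In this section $G$ is arbitrary. Suppose that the simple roots are numbered so
that $\alpha_1,\ldots,\alpha_{k-1}$, in this order, form a diagram of type
$A_{k-1}$. For $1\leqslant j\leqslant k$ put
\[ x_j=s_{j-1}\cdots s_1\varpi_1,\qquad P_j=\partial_{j-1}\cdots\partial_1, \]
so that $x_1=\varpi_1$ and $P_1=1$. Put $P_0=0$. For $SL_n$, the operator $P_j$
integrates over the lines in the $j$-dimensional member of the flag.

\begin{lemma}
\label{plemma}
Let $g\in A$ be invariant under $s_2,\ldots,s_{k-1}$, and let
$1\leqslant j\leqslant k$. Then $P_jg$ is invariant under $s_i$ for
$1\leqslant i\leqslant k-1$ and $i\neq j$, and
\begin{equation}
\label{pleibniz}
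P_j(x_1g)=x_jP_jg+P_{j-1}g.
\end{equation}
\end{lemma}

\begin{proof}
If $i>j$ then $\partial_i$ commutes with $P_j$ and annihilates $g$. If $i=j-1$
then $\partial_iP_j=0$. If $i<j-1$ then the braid relations give
$\partial_iP_j=P_j\partial_{i+1}$, and $\partial_{i+1}g=0$. This proves the
invariance. Equation (\ref{pleibniz}) is trivial for $j=1$. If it holds for some
$j<k$, apply $\partial_j$. Since $\partial_jx_j=1$, $s_jx_j=x_{j+1}$ and
$\partial_jP_{j-1}g=0$, we obtain it for $j+1$.
\end{proof}

\begin{proposition}
\label{linestep}
Let $g$ be invariant under $s_2,\ldots,s_{k-1}$. If $P_1g,\ldots,P_kg$ are
positive, then so are $P_1(x_1g),\ldots,P_k(x_1g)$. In particular the complete
symmetric polynomials $h_r(x_1,\ldots,x_j)$ are positive for $j\leqslant k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{plemma} applied to $x_1g$, the class $P_j(x_1g)$ is invariant under
$W'=\langle s_1,\ldots,s_{j-1}\rangle$. So it suffices to consider its product
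with $\bY_y$, where $y$ is shortest in $yW'$. If $\beta>0$ and $y\beta<0$, then
$\beta$ is not a root of $W'$. Hence $s_1\cdots s_{j-1}\beta>0$ and
\[ \langle x_j,\beta^\vee\rangle
   =\langle\varpi_1,s_1\cdots s_{j-1}\beta^\vee\rangle\geqslant0 . \]
By Lemma~\ref{chevalley} we have $x_j\bY_y\in\cC$. Now (\ref{pleibniz}) gives
\[ P_j(x_1g)\,\bY_y=(P_jg)(x_j\bY_y)+(P_{j-1}g)\bY_y\in\cC . \]
For the last assertion start with $g=1$, and note that (\ref{pleibniz}) implies
$P_j(x_1^m)=h_{m-j+1}(x_1,\ldots,x_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmalltypes}]
In (i), let $k$ be the rank of $S$ and use the standard numbering of the simple
roots. Then $x_1,\ldots,x_k$ are the Chern roots of $S^*$ on $X$, so
$c_r(V/S)=h_r(x_1,\ldots,x_k)$. This is positive by Proposition~\ref{linestep}.

In (ii), let $s_1$ and $s_2$ generate the parabolic subgroup. The fundamental
weights other than $\varpi_1$ and $\varpi_2$ are positive and invariant under it.
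So it suffices to treat $\partial_zF$, where $F=\varpi_1^a\varpi_2^b$. The case
$z=1$ is Lemma~\ref{chevalley}. Let $g=\partial_2\varpi_2^b$. By
Proposition~\ref{linestep} for the ordering $\alpha_2,\alpha_1$, both $g$ and
$\partial_1g$ are positive. Also $g$ is invariant under $s_2$, and
$\partial_2\partial_1g=\partial_1\partial_2\partial_1\varpi_2^b=0$. Applying the
proposition $a$ times for the ordering $\alpha_1,\alpha_2$, we find that
\[ \varpi_1^ag=\partial_2F,\qquad \partial_1\partial_2F,\qquad
   \partial_2\partial_1\partial_2F \]
are positive. Interchanging the indices gives the two remaining cases.
\end{proof}

\section{Bundles of hyperplanes}
\label{hyperplanes}

In this section and the next, $G=SL_n$. Then $A$ is generated by
$x_1,\ldots,x_n$, with $\varpi_i=x_1+\cdots+x_i$ and $wx_i=x_{w(i)}$, and
$\sigma_u$ is the Schubert polynomial of $u$. Writing $(i\;m)$ for a
transposition, Lemma~\ref{chevalley} becomes
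\begin{equation}
\label{monk}
x_l\cdot\cT_w\xi=\cT_w(x_{w(l)}\xi)
 +\sum_{\substack{m>l\\ w(m)<w(l)}}\cT_{w(l\;m)}\xi
 -\sum_{\substack{i<l\\ w(i)>w(l)}}\cT_{w(i\;l)}\xi ,
\end{equation}
where the subscripts in the two sums are products of permutations. If
$\xi=\bY_1$ the first term on the right vanishes. We regard $S_k$ as the subgroup
of $S_n$ generated by $s_1,\ldots,s_{k-1}$, and we set
\[ E_k=\prod_{i\leqslant k}(1+tx_i)=\sum_re_r(x_1,\ldots,x_k)\,t^r. \]

\begin{lemma}
\label{squarefree}
Suppose that $y(1)<\cdots<y(k)$, and let $I\subseteq\{1,\ldots,k\}$. Then
$\bigl(\prod_{i\in I}x_i\bigr)\bY_y\in\cC$. In particular $E_k$ is positive.
\end{lemma}

\begin{proof}
Say that $w$ is \emph{increasing from $l$} if for each $p$ with
$l\leqslant p\leqslant k$, the value $w(p)$ exceeds all of $w(1),\ldots,w(p-1)$.
Suppose this is so, with $l\leqslant k$. Then the second sum in (\ref{monk}) is
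empty, and the first involves only indices $m>k$. Each permutation
$w\cdot(l\;m)$ that occurs has a smaller value than $w$ at $l$, and the same
values at the other positions up to $k$. So it is increasing from $l+1$, and
hence from every larger index. Since $y$ is increasing from $1$, we may multiply
$\bY_y$ by the $x_i$ in increasing order of $i$ without leaving $\cC$. The last
assertion follows from Lemma~\ref{sorting}.
\end{proof}

Now fix $k$ with $2\leqslant k\leqslant n$. For $0\leqslant j\leqslant k-1$ put
\[ D_j=\partial_{j+1}\partial_{j+2}\cdots\partial_{k-1}, \]
so that $D_{k-1}=1$, and put $D_k=0$. The operator $D_j$ integrates over the
hyperplanes in the $k$-dimensional member of the flag that contain the
$j$-dimensional member.

\begin{lemma}
\label{dlemma}
Let $f\in A$ be invariant under $S_{k-1}$, and let $0\leqslant j\leqslant k-1$.
Then $D_jf$ is invariant under $s_i$ for $1\leqslant i\leqslant k-1$ and
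$i\neq j$, and
\begin{equation}
\label{dleibniz}
D_j(x_kf)=x_{j+1}D_jf-D_{j+1}f.
\end{equation}
\end{lemma}

\begin{proof}
If $i<j$ then $\partial_i$ commutes with $D_j$ and annihilates $f$. If $i=j+1$
then $\partial_iD_j=0$. If $i>j+1$ then $\partial_iD_j=D_j\partial_{i-1}$, and
$\partial_{i-1}f=0$. Equation (\ref{dleibniz}) is trivial for $j=k-1$. If it holds
for some $j\geqslant1$, apply $\partial_j$. Since $\partial_jx_{j+1}=-1$,
$s_jx_{j+1}=x_j$ and $\partial_jD_{j+1}f=0$, we obtain it for $j-1$.
\end{proof}

By a \emph{state} we mean a triple $\phi=(\tau,j,z)$ with $\tau,z\in S_k$ and
$0\leqslant j\leqslant k-1$. For $f$ invariant under $S_{k-1}$ and $\xi\in A$,
define
\[ \phi(f,\xi)=\cT_\tau\bigl((D_jf)\cdot\cT_z\xi\bigr). \]
This is bilinear, and we extend it to polynomials in $t$. The \emph{level} of
$\phi$ is
\[ a(\phi)=\min\{z(j+1),\ldots,z(k)\}. \]
Write $a=a(\phi)$. Let $\kappa$ be the transposition of $j+1$ and $z^{-1}(a)$, or
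the identity if these are equal. Put $z'=z\kappa$ and $\tau'=\kappa\tau$, so that
$z'(j+1)=a$. The \emph{successors} of $\phi$ are the following states:
\begin{itemize}
\item $(\tau',\,j+1,\,z')$, provided that $j<k-1$;
\item $(\tau',\,j,\,z'\cdot(i\;\,j{+}1))$, for each $i\leqslant j$ with $z'(i)>a$.
\end{itemize}
We write $\phi\to\phi'$ if $\phi'$ is a successor of $\phi$.

\begin{lemma}
\label{onestep}
If $\phi\to\phi'$ then $a(\phi')>a(\phi)$. Moreover
\begin{equation}
\label{stepeq}
\phi(x_kf,\xi)=\phi(f,x_{a(\phi)}\xi)-\sum_{\phi\to\phi'}\phi'(f,\xi).
\end{equation}
\end{lemma}

\begin{proof}
In passing to a successor, the least element $a$ of $\{z(j+1),\ldots,z(k)\}$ is
either deleted or replaced by a larger one. So the level increases.

The permutation $\kappa$ lies in $\langle s_{j+1},\ldots,s_{k-1}\rangle$. By
Lemmas~\ref{dlemma} and~\ref{sorting}, the operator $\cT_\kappa$ commutes with
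multiplication by $D_jg$ for every $g$ invariant under $S_{k-1}$. Since
$\cT_z=\cT_\kappa\cT_{z'}$ and $\cT_\tau\cT_\kappa=\cT_{\tau'}$, we have
\[ \phi(g,\xi)=\cT_{\tau'}\bigl((D_jg)\cdot\cT_{z'}\xi\bigr). \]
We use this for both $g=f$ and $g=x_kf$. By (\ref{dleibniz}),
\[ \phi(x_kf,\xi)=\cT_{\tau'}\bigl((D_jf)\cdot x_{j+1}\cT_{z'}\xi\bigr)
   -\cT_{\tau'}\bigl((D_{j+1}f)\cdot\cT_{z'}\xi\bigr). \]
The last term accounts for the first kind of successor. Now $z'(m)>a$ for every
$m>j+1$, including those $m>k$, which $z'$ fixes. So (\ref{monk}) reads
\[ x_{j+1}\cT_{z'}\xi=\cT_{z'}(x_a\xi)
   -\sum_{i\leqslant j,\ z'(i)>a}\cT_{z'\cdot(i\;j+1)}\xi . \]
Substituting this gives (\ref{stepeq}).
\end{proof}

All the correction terms in (\ref{stepeq}) have the same sign, and all of them
raise the level. The first fact will make the inverse of $1+tx_k$ a sum of terms
without signs. The second will make its denominators cancel.

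\begin{proposition}
\label{chainformula}
Let $\phi$ be a state, let $f$ be invariant under $S_{k-1}$, and let $\xi\in A$.
Then
\begin{equation}
\label{chains}
\phi(E_{k-1}f,\xi)=\sum_{\phi=\phi_0\to\phi_1\to\cdots\to\phi_r}t^r\,
 \phi_r\Bigl(f,\ \prod_{\substack{1\leqslant i\leqslant k\\
 i\neq a(\phi_0),\ldots,a(\phi_r)}}(1+tx_i)\cdot\xi\Bigr),
\end{equation}
where the sum is over all chains of successors of length $r\geqslant0$.
\end{proposition}

\begin{proof}
Since $E_k$ is invariant under $S_k$, it commutes with $D_j$ and with $\cT_z$ for
$z\in S_k$. Thus $\phi(E_kf,\xi)=\phi(f,E_k\xi)$. On the other hand
$E_kf=(1+tx_k)E_{k-1}f$. Applying (\ref{stepeq}) to $E_{k-1}f$, with
$a=a(\phi)$, we obtain
\[ \phi(f,E_k\xi)=\phi\bigl(E_{k-1}f,(1+tx_a)\xi\bigr)
   -t\sum_{\phi\to\phi'}\phi'(E_{k-1}f,\xi). \]
The element $1+tx_a$ is invertible in $A[t]$ because $x_a$ is nilpotent.
Replacing $\xi$ by $(1+tx_a)^{-1}\xi$ gives
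\[ \phi(E_{k-1}f,\xi)=\phi\Bigl(f,\frac{E_k\,\xi}{1+tx_a}\Bigr)
   +t\sum_{\phi\to\phi'}\phi'\Bigl(E_{k-1}f,\frac{\xi}{1+tx_a}\Bigr). \]
We iterate this identity. The process stops since levels increase and are at most
$k$. The chain $\phi_0\to\cdots\to\phi_r$ contributes
$t^r\phi_r\bigl(f,E_k\,\xi/\prod_{p=0}^r(1+tx_{a(\phi_p)})\bigr)$. Its levels are
distinct, so each factor in the denominator cancels a factor of $E_k$.
\end{proof}

For example, take $k=3$ and $\phi=(1,1,312)$, with permutations in one-line
notation. The maximal chains are
\[ (1,1,312)\to(1,2,312)\to(1,2,213),\qquad
   (1,1,312)\to(1,1,132)\to(s_2,2,123), \]
and each has levels $1,2,3$. The coefficient of $t^2$ in (\ref{chains}) says that
if $s_1f=f$ then
\begin{multline*}
\partial_2(x_1x_2f)\cdot\cT_{312}\xi=(\partial_2f)\cT_{312}(x_2x_3\xi)
 +f\,\cT_{312}(x_3\xi)\\
 +(\partial_2f)\cT_{132}(x_3\xi)+f\,\cT_{213}\xi+\cT_2(f\xi).
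\end{multline*}
Expanding the left side by the Leibniz rule and (\ref{monk}) alone would leave a
term $-(\partial_2f)\xi$. It has been absorbed by allowing a Demazure-Lusztig
operator to act \emph{after} $f$, as it does in the last term.

Let us call $f\in A$ \emph{$k$-admissible} if it is invariant under $S_{k-1}$ and
$D_0f,\ldots,D_{k-1}f$ are all positive. The class $1$ is $k$-admissible.

\begin{theorem}
\label{hyperstep}
If $f$ is $k$-admissible, then so is $e_r(x_1,\ldots,x_{k-1})f$ for every $r$.
\end{theorem}

\begin{proof}
Let $0\leqslant j\leqslant k-1$ and $w\in S_n$. Write $w=yz$ with
$y(1)<\cdots<y(k)$ and $z\in S_k$. Then
\[ D_j(E_{k-1}f)\cdot\bY_w=\phi(E_{k-1}f,\bY_y),\qquad\phi=(1,j,z). \]
By (\ref{chains}), each coefficient of this polynomial in $t$ is a sum of terms
\[ \cT_\tau\Bigl((D_{j'}f)\cdot\cT_{z''}\Bigl(\prod_{i\in I}x_i\cdot\bY_y\Bigr)\Bigr),
   \qquad I\subseteq\{1,\ldots,k\}. \]
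The innermost class lies in $\cC$ by Lemma~\ref{squarefree}. The operators
$\cT_{z''}$ and $\cT_\tau$ preserve $\cC$, and so does $D_{j'}f$ by hypothesis.
\end{proof}

To apply the theorem we need a supply of admissible classes. The first assertion
below is the hook positivity of Fan, Guo and Xiong~\cite{FGX}, which we recover
along the way.

\begin{proposition}
\label{hooks}
Let $\mu=(m,1^r)$ be a hook. Then $s_\mu(x_1,\ldots,x_l)$ is positive for every
$l\leqslant n$, and $s_\mu(x_1,\ldots,x_{k-1})$ is $k$-admissible.
\end{proposition}

\begin{proof}
Let $q$ be another indeterminate, and put
\[ H_l=\prod_{i\leqslant l}(1-qx_i)^{-1},\qquad
   K_l=\sum_{m\geqslant1,\ r\geqslant0}q^{m-1}t^r\,s_{(m,1^r)}(x_1,\ldots,x_l). \]
By Proposition~\ref{linestep}, $H_l$ is positive. The Pieri rule for symmetric
functions gives $1+(q+t)K_l=E_lH_l$. Subtracting the same identity for $l-1$, we
get
\begin{equation}
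\label{hookrec}
K_l=K_{l-1}+H_l\,x_lE_{l-1},\qquad K_0=0.
\end{equation}
Suppose that $K_{l-1}$ is positive and that $y(1)<\cdots<y(l)$. By
Lemma~\ref{squarefree} the coefficients of $x_lE_{l-1}\bY_y$ lie in $\cC$, and
hence so do those of $K_l\bY_y$. Since $K_l$ is invariant under $S_l$, it is
positive by Lemma~\ref{sorting}.

It remains to show that $D_jK_{k-1}$ is positive for $j\leqslant k-2$. Take $l=k$
in (\ref{hookrec}), multiply by $t$, and use $tx_kE_{k-1}=E_k-E_{k-1}$. The
operator $D_j$ annihilates $K_k$ and $E_k$ and commutes with $H_k$. Therefore
\[ t\,D_jK_{k-1}=H_k\cdot D_jE_{k-1}. \]
The right side is positive by Theorem~\ref{hyperstep} with $f=1$.
\end{proof}

\section{Proof of Theorems~\ref{thmthree}, \ref{thmpositroid} and~\ref{thmschur}}

By Proposition~\ref{reform}, Theorems~\ref{thmthree} and~\ref{thmschur} assert that
certain classes $\sigma_u$ are positive. We use two standard facts about Schubert
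polynomials~\cite{Macdonald}. If the Lehmer code of $d$ is a partition $\nu$, then
$\sigma_d=x^\nu$. If $w_0^{(k)}$ is the long element of $S_k$, then
\begin{equation}
\label{weyl}
s_\lambda(x_1,\ldots,x_k)=\partial_{w_0^{(k)}}
 \bigl(x_1^{\lambda_1+k-1}x_2^{\lambda_2+k-2}\cdots x_k^{\lambda_k}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmthree}]
The nontrivial automorphism of the Dynkin diagram induces an automorphism of $X$
that takes $Y_w$ to $Y_{w_0ww_0}$. It preserves $\cC$ and interchanges the two
cases of the theorem. So assume that $u(4)<\cdots<u(n)$. The case $n=2$ is covered
by Lemma~\ref{chevalley}, so assume also that $n\geqslant3$.

Let $d$ be obtained from $u$ by putting its first three values in decreasing
order. The code of $d$ is $(d(1)-1,d(2)-1,d(3)-1,0,\ldots,0)$. Hence
\[ \sigma_d=(x_1x_2x_3)^cF,\qquad F=x_1^a(x_1x_2)^b, \]
with $a,b\geqslant1$ and $c\geqslant0$, and $\sigma_u=\partial_z\sigma_d$ for some
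$z\in S_3$. The class $x_1x_2x_3$ is invariant under $S_3$, and it is positive by
Lemma~\ref{squarefree}. So it suffices to show that the six classes $\partial_zF$
are positive. For $F$ itself this follows from the same lemma.

We have $\partial_1F=(x_1x_2)^bh_{a-1}(x_1,x_2)$. The class $h_{a-1}(x_1,x_2)$ is
$3$-admissible, since it is $1$ or a hook. Applying Theorem~\ref{hyperstep} $b$
times with $k=3$, we see that $\partial_1F$ is $3$-admissible. This says that
\[ \partial_1F,\qquad\partial_2\partial_1F,\qquad\partial_1\partial_2\partial_1F \]
are positive.

For the other two, let $g=\partial_2\bigl((x_1x_2)^b\bigr)$. By
Theorem~\ref{hyperstep}, $(x_1x_2)^b$ is $3$-admissible, so $g$ and $\partial_1g$
are positive. This says that $g$ is $2$-admissible. Applying the theorem $a$ times
with $k=2$, we see that $x_1^ag=\partial_2F$ is $2$-admissible. Thus $\partial_2F$
and $\partial_1\partial_2F$ are positive.
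\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpositroid}]
Since $w$ is shortest in its coset, $\pi$ is injective on $Y_w$. So the
pushforward of the characteristic function of $R_{v,w}$ is that of $\Pi_{v,w}$. By
the functoriality of CSM classes,
\[ \csm(\Pi_{v,w})=\sum_ua^u_{v,w}\,\pi_*[X_u]. \]
The class $\pi_*[X_u]$ is a Schubert class if $u$ is shortest in $uW_P$, and is
zero otherwise. For the varieties in question, the shortest coset representatives
satisfy the hypothesis of Theorem~\ref{thmthree}. Finally, a closed positroid
variety is a disjoint union of open ones~\cite{KLS1}, and CSM classes are
additive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmschur}]
Let $\mu_i=\lambda_i-\lambda_{k-1}$ for $1\leqslant i\leqslant k-1$. By hypothesis
$\mu_2\leqslant1$, so $\mu$ is a hook or is empty. Since
$\partial_{w_0^{(k)}}=D_0\,\partial_{w_0^{(k-1)}}$, formula (\ref{weyl}) gives
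\[ s_\lambda(x_1,\ldots,x_k)=(x_1\cdots x_k)^{\lambda_k}\,
   D_0\Bigl((x_1\cdots x_{k-1})^{\lambda_{k-1}-\lambda_k+1}
   s_\mu(x_1,\ldots,x_{k-1})\Bigr). \]
The argument of $D_0$ is $k$-admissible by Proposition~\ref{hooks} and
Theorem~\ref{hyperstep}. The factor in front is positive by
Lemma~\ref{squarefree}.
\end{proof}

\section{Complements}
\label{complements}

The diagram automorphism turns Theorem~\ref{thmschur} into the corresponding
statement for the transposed shape, with $n-k$ in place of $k$.
Theorem~\ref{hyperstep} also applies to Schubert classes with any number of
descents. If $\nu$ is the code of a permutation, the classes in the next
proposition are Schubert classes or zero.

\begin{proposition}
Let $G=SL_n$, let $\nu$ be a partition with at most $n$ parts, and let
$1\leqslant i\leqslant l<n$. Then $\partial_i\partial_{i+1}\cdots\partial_l\,x^\nu$
is positive.
\end{proposition}

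\begin{proof}
Write $x^\nu=\prod_j(x_1\cdots x_j)^{b_j}$. The factors with $j<i$ or $j>l$ are
positive and commute with the operators, so we may omit them. The class is then
$g_{i-1}$, where $g_l=1$ and
$g_{j-1}=\partial_j\bigl((x_1\cdots x_j)^{b_j}g_j\bigr)$. Suppose that $g_j$ is
$(j+1)$-admissible, as it is for $j=l$. By Theorem~\ref{hyperstep} so is
$(x_1\cdots x_j)^{b_j}g_j$. Hence $g_{j-1}$ is positive, and if $j\geqslant2$ it is
$j$-admissible by Lemma~\ref{dlemma}.
\end{proof}

The classes $\partial_z(\lambda^m)$ of Theorem~\ref{thmalltypes} are the
cohomological counterparts of the Demazure characters $\partial_z\boldsymbol{z}^\lambda$,
just as the $\bY_w$ are those of the Whittaker functions. Kumar's conjecture is a
statement about how the first family multiplies the second.

\begin{proposition}
For a given $G$, the inequalities (\ref{kumar}) hold if and only if
$\partial_z(\lambda^m)$ is positive for all $z\in W$, all dominant weights
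$\lambda$ and all $m\geqslant0$.
\end{proposition}

\begin{proof}
By the classical Chevalley formula, $\lambda^m$ is a nonnegative combination of
Schubert classes, and hence so is $\partial_z(\lambda^m)$. This gives one
implication. For the other, take $\lambda$ regular and $m=\dim X$. Then
$\lambda^m$ is a positive multiple of $\sigma_{w_0}$, and
$\partial_z\sigma_{w_0}=\sigma_{w_0z^{-1}}$ runs through all the Schubert classes.
\end{proof}

Finally we indicate where the argument stops. In Sections~\ref{lines}
and~\ref{hyperplanes} the unevaluated Demazure operators always integrate over a
projective space. This provides enough symmetry to sort away the terms of the
wrong sign in (\ref{monk}). In four variables one meets the classes
$\partial_1\partial_3\partial_2\bigl((x_1x_2)^b\bigr)$, for which the integration is
over the singular Schubert divisor of $\mathrm{Gr}(2,4)$. They are invariant under
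$s_1$ and $s_3$ but not $s_2$, and sorting does not help when the first four
values of $w$ form the pattern $3412$. We do not know whether these classes are
positive for all $b$ and $n$.

\end{document}
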